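# Chain formation and crystallization of long molecules in strong magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of $N$ electrons and $K$ freely placed static nuclei of charge $Z$ in a homogeneous magnetic field $B\to\infty$, with $K=B^{\theta+o(1)}$ and $0<\theta<1/5$. This is the range in which finite molecular chains have long been predicted on heuristic grounds. We determine the leading term of the energy, which has order $N^3(\ln B)^2$. We prove that in a neutral molecule almost all nuclei line up along one field line and form, locally, an equally spaced lattice. The lattice constant varies along the chain according to an explicitly solvable one-dimensional problem. The same holds for positive ions as long as $ZK/N$ stays below the critical value $(1-3\theta)/2\theta$. No assumption is made on the positions of the nuclei or on the form of the wave function.

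## 1. Introduction

In 1971 Ruderman [R] argued that atoms in the magnetic field of a neutron star combine into linear chains, with the nuclei spaced regularly along a field line. This picture underlies much of the later work on neutron star surfaces, reviewed in [La]. The nonrelativistic Hamiltonian for $N$ electrons and $K$ nuclei of charge $Z$ at positions $X=(X_1,\dots,X_K)$ is
$$
H(X)=\sum_{i=1}^N\Big(H_{\bf A}^{(i)}-\sum_{j=1}^K\frac{Z}{|x_i-X_j|}\Big)+\sum_{i<i'}\frac1{|x_i-x_{i'}|}+\sum_{j<l}\frac{Z^2}{|X_j-X_l|}.\tag{1.1}
$$
It acts on $\bigwedge^N L^2(\mathbb R^3;\mathbb C^2)$. Here $H_{\bf A}=[(i\nabla+{\bf A})\cdot\boldsymbol\sigma]^2$ is the Pauli operator with ${\bf A}=\frac12(0,0,B)\times x$. We minimize over the nuclei as well as the electrons:
$$
E(N,K,B)=\inf_{X\in\mathbb R^{3K}}\inf\operatorname{spec}H(X).\tag{1.2}
$$

For neutral molecules, scaling arguments [LSS], [ML, Sec. II B] predict that
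$$
E\sim-(ZK)^3\big[\ln (B/Z^3K^5)\big]^2\qquad\text{for}\quad 1\ll K\ll(B/Z^3)^{1/5}.
$$
Beyond this range the energy per atom is expected to saturate. These arguments take the linear, equally spaced geometry as an input, as do the density functional computations of [ML].

The rigorous high field asymptotics known to us keep the number of nuclei fixed. Atoms with fixed $Z$ are treated in [AHS] and [BSY], and the molecules ${\rm H}_2^+$ and ${\rm H}_2$ in [BBDP] and [BBBD]. Lieb, Solovej and Yngvason [LSY] let $Z\to\infty$ at fixed $K$. They showed that for $B\gg Z^3$ the leading energy is that of the united atom. In that limit the repulsion between the nuclei drops out, so the leading term does not determine a lattice.

Whether the nuclei order periodically is an instance of the crystallization problem [BL]. There are theorems for classical charges, most recently [MS], and for a one-dimensional Thomas–Fermi–von Weizsäcker model [BLB]. We know of none for the Hamiltonian (1.1).

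In this paper we derive both the energy and the chain structure from (1.1). We fix $Z>0$ and consider the limit
$$
B\to\infty,\qquad \frac{\ln K}{\ln B}\to\theta\in(0,\tfrac15),\qquad \frac{ZK}{N}\to q\in[1,\infty).\tag{1.3}
$$
Neutral molecules have $q=1$. Put
$$
L=\ln B,\qquad \zeta=Z/N,\qquad \beta=\tfrac12(1-3\theta),\qquad \gamma=\beta/\theta .
$$
The condition $\theta<1/5$ is equivalent to $\gamma>1$. For nonnegative functions $\rho,\sigma$ on $\mathbb R$ with $\sqrt\rho\in H^1$ and $\sigma\in L^2$, define
$$
\mathcal E(\rho,\sigma)=\int\Big[\big((\sqrt\rho)'\big)^2+\beta\rho^2-2\beta\rho\sigma+\theta\sigma^2\Big]dz,\tag{1.4}
$$
$$
e(q)=\inf\Big\{\mathcal E(\rho,\sigma):\ \int\rho\le1,\ \int\sigma\le q\Big\}.
$$

**THEOREM 1.1 (Energy of a long molecule).** *In the limit (1.3),*
$$
\frac{E(N,K,B)}{N^3(\ln B)^2}\to e(q).
$$

The limiting problem can be solved by quadrature.

**THEOREM 1.2 (The limiting profile).** *For $1\le q<\gamma$ there is, up to translation, exactly one minimizer $(\rho_*,\sigma_*)$. It satisfies $\int\rho_*=1$, $\int\sigma_*=q$, $\rho_*>0$ and*
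$$
\sigma_*=\theta^{-1}(\beta\rho_*-\mu)_+,\qquad \big((\sqrt{\rho_*})'\big)^2=\kappa\rho_*+\beta\rho_*^2-\theta\sigma_*^2\tag{1.5}
$$
*with constants $\kappa,\mu>0$. The function $e$ is strictly decreasing on $[1,\gamma]$, and $e(q)=-\beta^2(\gamma-1)^2/12$ for $q\ge\gamma$.*

Taking $\sigma=\rho$ gives $-e(1)\ge(1-5\theta)^2/48$. Theorem 1.2 and (4.1) below give $-e(1)\le\beta^2\min\{1,(\gamma-1)^2/12\}$. Thus $-e(1)$ is comparable to $(1-5\theta)^2$, uniformly in $\theta$, which confirms the predicted scaling law.

To describe the ground states we measure lengths in units of $(NL)^{-1}$. We write $x=(y,z)$ and $X_j=(y_j,z_j)$, with $y\in\mathbb R^2$ perpendicular to the field. The one-electron density, normalized to have integral one, is denoted by $n$.

**THEOREM 1.3 (Chain formation and crystallization).** *Let $1\le q<\gamma$. Suppose that $X$ and a normalized $\Psi$ satisfy*
$$
\langle\Psi,H(X)\Psi\rangle\le E(N,K,B)+o(N^3L)\tag{1.6}
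$$
*in the limit (1.3). Then the origin can be chosen, depending on $B$, so that the following holds.*

*(a) There are radii $r_B=B^{-\beta+o(1)}$ such that $\int_{|y|<r_B}n(y,\cdot)\,dy\to\rho_*$ in $L^1$ and uniformly. Moreover, $\zeta\sum_j\delta_{z_j}\to\sigma_*$ weakly as finite measures.*

*(b) For every $t<\beta$, at most $o(K/L)$ nuclei have $|y_j|>B^{-t}$.*

*(c) Fix $t\in(\theta,\beta)$ and number the nuclei with $|y_j|\le B^{-t}$ by increasing $z_j$. For every $\delta>0$, all but $o(K)$ of them satisfy*
$$
\big|\zeta^{-1}\sigma_*(z_j)(z_{j+1}-z_j)-1\big|\le\delta .
$$

The theorem applies in particular to exact ground states, but their existence is not needed. Since $\zeta=B^{-\theta+o(1)}$, the tube in (c) is much thinner than a bond is long. Seen from a randomly chosen nucleus, and rescaled by the local bond length, the molecule therefore converges in probability to the lattice $\{0\}\times\mathbb Z$. In the original units the bond length is $Z/(N^2L\sigma_*(z))$. It is constant only locally, and it grows toward the ends of the chain.

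The theorems also show that $N$ electrons can hold together a nuclear charge close to $\gamma N$, where $\gamma$ is arbitrarily large for small $\theta$. Without a field, large stable diatomic molecules are asymptotically neutral [So]. In strong fields, highly charged chains with a few nuclei have been found numerically [TGL].

We now fix the notation and outline the proofs. In the scaled coordinates the field strength is $b=B/(NL)^2$, and
$$
\mathcal H:=\frac{\langle\Psi,H(X)\Psi\rangle}{N^3L^2}=T+V+W(X),
$$
where
$$
T=\frac1N\Big\langle\sum_iH_{\bf A}^{(i)}\Big\rangle,\qquad V=\frac1{N^2L}\Big\langle\sum_{i<i'}\frac1{|x_i-x_{i'}|}\Big\rangle,
$$
$$
W(X)=\frac{\zeta^2}L\sum_{j<l}\frac1{|X_j-X_l|}-\frac\zeta L\sum_j\varphi(X_j),\qquad\varphi=n*|x|^{-1}.
$$
We use these coordinates from now on. The radius of a disc that holds $N$ orbitals of the lowest Landau level is of order
$$
R=(N/b)^{1/2}=B^{-\beta+o(1)}.
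$$
Positive constants $C,c$ do not depend on $B$, and $o(1)$ refers to (1.3).

Along a field line the Coulomb potential acts like a delta function multiplied by a large logarithm. This is the mechanism behind the atomic results of [LSY] and [BSY]. Here the logarithm has two different cutoffs. For the electrons it is $R$, which produces the coefficient $\beta$ in (1.4). For the nuclei it is their spacing $\zeta$, which produces $\theta$.

Section 2 contains the estimates on the potential, which are versions of the delta approximation lemmas of [BSY]. The upper bound is in Section 3, and the functional (1.4) is studied in Section 4.

The difficulty in the lower bound, Section 5, is that the molecule might branch or spread out on any transverse scale between $R$ and $1$. We deal with this by resolving the interaction into nested partitions of the transverse plane. Taking the maximum of the densities in the small squares then produces trial functions for (1.4).

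The lattice structure only affects the energy at relative order $1/L$. In Section 6 we reach this accuracy by keeping $\Psi$ fixed and moving only the nuclei, so that the next term of the electronic energy never has to be computed.

## 2. The Coulomb potential of a thin cloud

For $A\subset\mathbb R^2$ put
$$
\rho_A(z)=\int_An(y,z)\,dy,\qquad m_A=\int\rho_A,\qquad T_A=\int_{A\times\mathbb R}(\partial_z\sqrt n)^2 .
$$
Let $\Pi$ be the projection onto the lowest Landau band. Then $H_{\bf A}\ge-\partial_z^2+2b(1-\Pi)$. The Schwarz inequality, used as in [HO], therefore gives $T_{\mathbb R^2}\le T$.

**LEMMA 2.1 (Regularity along the field).** *We have $\int((\sqrt{\rho_A})')^2\le T_A$, and*
$$
\|\rho_A\|_\infty\le(m_AT_A)^{1/2},\qquad|\rho_A(z)-\rho_A(z')|\le2m_A^{1/4}T_A^{3/4}|z-z'|^{1/2}.
$$

*Proof.* The first bound is the Schwarz inequality in $y$. For $\psi=\sqrt{\rho_A}$ the other two follow from $\|\psi\|_\infty^2\le\|\psi\|_2\|\psi'\|_2$ and $\|\rho_A'\|_2\le2\|\psi\|_\infty\|\psi'\|_2$. ∎

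We call a family of functions *equi-Hölder* if the functions are uniformly bounded and uniformly Hölder continuous with exponent $1/2$. If such functions tend to zero in $L^1$, they do so uniformly.

The next lemma is the only place in the lower bound where the exclusion principle enters. We write $D(y,r)$ for the disc with center $y$ and radius $r$.

**LEMMA 2.2 (Thin tubes).** *For all $y$ and $r$,*
$$
\|\rho_{D(y,r)}\|_\infty\le C\big(T^{1/2}r/R+Tb^{-1/2}\big).
$$

*Proof.* The one-body density matrix $\Gamma$, normalized to trace one, satisfies $0\le\Gamma\le1/N$. Let $F$ be the projection onto longitudinal momenta $|p|\le p_0$, and write $1=\Pi F+\Pi(1-F)+(1-\Pi)$. The density of $\Gamma$ is at most three times the sum of the densities of the three diagonal blocks.

The first block has density at most $N^{-1}(b/2\pi)(p_0/\pi)$, so it contributes at most $Cp_0r^2/R^2$. The second contributes at most $T/(\pi p_0)$, because $\|f\|_\infty^2\le\|f'\|_2^2/(\pi p_0)$ when $\hat f$ vanishes on $[-p_0,p_0]$. The third has trace at most $T/2b$, so by the proof of Lemma 2.1 it contributes at most $T(2b)^{-1/2}$. Now take $p_0=T^{1/2}R/r$. ∎

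Let $\tilde\varphi=n*(|x|^2+B^{-4})^{-1/2}$.

**LEMMA 2.3 (The potential of the electrons).** *Every state with $\mathcal H\le1$ has $T\le C$. If $T\le C$, then $0\le\varphi-\tilde\varphi\le C/B$, the functions $\tilde\varphi(y,\cdot)/L$ are equi-Hölder, and uniformly in $(y,z)$*
$$
\frac{\varphi(y,z)}L=2\int_0^\beta\rho_{D(y,B^{-t})}(z)\,dt+o(1).\tag{2.1}
$$

*Proof.* We first make no assumption on $T$. Use $|x|^{-1}-(|x|^2+a^2)^{-1/2}\le a|x|^{-2}$ with $a=B^{-2}$. The Hardy and diamagnetic inequalities give $0\le\varphi-\tilde\varphi\le4B^{-2}(T+b)$.

Put $w(y,u)=(|y|^2+u^2+B^{-4})^{-1/2}$. Let $0\le\chi\le1$ be a Lipschitz function of $u$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. The kernel $(1-\chi)w$ makes a uniformly bounded and uniformly Lipschitz contribution to $\tilde\varphi$.

For fixed $u$, the function $w(\cdot,u)$ is a positive superposition of indicator functions of discs, with total weight $w(0,u)$. Moreover,
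$$
\int\chi\,w(0,u)\,du\le CL,\qquad\int\chi\,w(0,u)|u|^{1/2}du\le C.
$$
By Lemma 2.1, the first bound shows that $\tilde\varphi(y,\cdot)$ has Hölder constant at most $CL(1+T)$. The second shows that, in the convolution with $\chi w$, we may replace $n(\cdot,z-u)$ by $n(\cdot,z)$ at a cost $O(1+T)$. Finally,
$$
\int\chi\,w(y,u)\,du=2L\int_0^2\mathbf 1\{|y|<B^{-t}\}\,dt+O(1).
$$
It follows that
$$
\varphi(y,z)=2L\int_0^2\rho_{D(y,B^{-t})}(z)\,dt+O(1+T).
$$

In particular $\varphi/L\le4T^{1/2}+C(1+T)/L$. Since $K\zeta\to q$ and the repulsions are positive, $\mathcal H\le1$ implies $T\le C$. When $T\le C$, Lemma 2.2 shows that the range $t>\beta$ contributes $o(1)$ to $\varphi/L$. ∎

For the repulsive terms we use the kernels $\Delta_\ell(z)=(\ell-|z|)_+/\ell^2$. They have integral one, and $\Delta_\ell(z-z')$ is the scalar product of $\ell^{-1}\mathbf 1_{[z,z+\ell]}$ and $\ell^{-1}\mathbf 1_{[z',z'+\ell]}$. The identity
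$$
\frac1{|z|}=2\int_0^\infty\Delta_\ell(z)\frac{d\ell}\ell\tag{2.2}
$$
is a one-dimensional decomposition of Fefferman–de la Llave type; see [HS]. Since $\Delta_\ell\le1/\ell$, it implies
$$
2\int_{L|y|/3}^\infty\Delta_\ell(z)\frac{d\ell}\ell\le\min\Big\{\frac1{|z|},\frac6{L|y|}\Big\}\le\frac{(1+36L^{-2})^{1/2}}{|x|}.\tag{2.3}
$$
If $\nu(u,\ell)$ counts the points $z_j$ in $(u,u+\ell]$, then (2.2) also gives
$$
\sum_{j<l}\frac1{|z_j-z_l|}=\int_0^\infty\!\!\int_{\mathbb R}\nu(\nu-1)\,\frac{du\,d\ell}{\ell^3}.\tag{2.4}
$$

## 3. Upper bound

Let $\eta\ge0$ be continuous and compactly supported, with $\int\eta=K\zeta$. Its *quantile points* are
$$
z_j^0=\min\Big\{z:\int_{-\infty}^z\eta=(j-\tfrac12)\zeta\Big\},\qquad j=1,\dots,K.
$$
Put
$$
M(u,\ell)=\zeta^{-1}\int_u^{u+\ell}\eta,\qquad k(u,\ell)=\lfloor M(u,\ell)\rfloor.\tag{3.1}
$$
Every interval $(u,u+\ell]$ contains either $k$ or $k+1$ quantile points.

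**PROPOSITION 3.1 (Upper bound).** $\limsup E(N,K,B)/(N^3L^2)\le e(q)$.

*Proof.* In the definition of $e(q)$ we may take $\rho=\psi^2$ with $\psi,\sigma\in C_0^\infty$, $\int\rho=1$ and $\int\sigma=q$. Indeed, missing mass can be spread thinly far away. Put the nuclei on the axis $y=0$, at the quantile points of $\eta=K\zeta\sigma/q$. Let $\Psi$ be the Slater determinant of the functions $f_m(y)\psi(z)$, $0\le m<N$, where $f_m$ is the zero mode of the transverse Pauli operator with angular momentum of modulus $m$.

Then $T=\int\psi'^2$, and the mean of $|y|^2$ is $(N+1)/b\le2R^2$. Hence $\rho_{D(y,r)}\le\rho$ for all $y$, while $\rho_{D(0,r)}\ge(1-2R^2/r^2)\rho$. By (2.1), $\varphi/L\le2\beta\rho+o(1)$ everywhere, with equality on the axis. The attraction therefore converges to $-2\beta\int\rho\sigma$. Dropping the negative exchange term gives
$$
V\le\frac1{2L}\int n\varphi\le\beta\int\rho^2+o(1).
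$$

In (2.4) we have $\nu(\nu-1)\le k(k+1)\le M^2+M$, and $k=0$ for $\ell<c\zeta$. Also $\int M\,du=K\ell$ and $\zeta^2\int M^2du\le\min\{\ell^2\int\eta^2,\ C\ell\}$. Consequently
$$
\frac{\zeta^2}L\sum_{j<l}\frac1{|z_j^0-z_l^0|}\le\frac{\ln(1/\zeta)}L\int\eta^2+\frac CL\longrightarrow\theta\int\sigma^2 .
$$
Thus $\limsup\mathcal H\le\mathcal E(\rho,\sigma)$. ∎

## 4. The one-dimensional functional

Let $e(p,q)$ be the infimum of $\mathcal E$ subject to $\int\rho\le p$ and $\int\sigma\le q$. With $T_\rho=\int((\sqrt\rho)')^2$ we have
$$
\mathcal E(\rho,\sigma)\ge T_\rho-2\beta q(pT_\rho)^{1/2}+\theta\int\sigma^2\ge-\beta^2q^2p.\tag{4.1}
$$
So $T_\rho$ and $\int\sigma^2$ are bounded on minimizing sequences. Multiplying $\rho$ and $\sigma$ by constants, and using (4.1) when $pq=0$, we see that $e(p,q)$ is continuous. It is negative for $p,q>0$: take $\sigma=\rho$, use $\beta>\theta$, and dilate.

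The following lemma says that one chain is better than several. It uses the coupled rearrangement; compare [Sh].

**LEMMA 4.1 (Merging chains).** *Let $(\rho_c,\sigma_c)$ be a finite family with $\sum_c\int\rho_c\le p$ and $\sum_c\int\sigma_c\le q$. Then $\sum_c\mathcal E(\rho_c,\sigma_c)\ge e(p,q)$. The inequality is strict if at least two of the $\rho_c$ are nonzero. Moreover, $e(p,q)$ is attained.*

*Proof.* Regard the family as a single pair of functions on a disjoint union of lines. Let $\rho^\#,\sigma^\#$ be their symmetric decreasing rearrangements on $\mathbb R$. The masses and $L^2$ norms are preserved, and the integral of $\rho\sigma$ does not decrease.

For the gradient term we may assume, by the Pólya–Szegő inequality, that each $\psi_c=\sqrt{\rho_c}$ is symmetric decreasing. Applying that inequality to the functions $(\psi_c-\varepsilon)_+$ placed side by side, and letting $\varepsilon\to0$, shows that $\sqrt{\rho^\#}\in H^1$.

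A symmetric decreasing $\psi\in H^1$ with distribution function $\lambda(s)=|\{\psi>s\}|$ satisfies
$$
\int\psi'^2=4\int_0^{\max\psi}\frac{ds}{|\lambda'(s)|}.
$$
The distribution functions of the $\psi_c$ add up to that of $\sqrt{\rho^\#}$. Since $1/(a+a')<1/a+1/a'$ for $a,a'>0$, both the inequality and its strict form follow.

Finally, take a symmetric decreasing minimizing sequence. Along a subsequence $\sqrt\rho$ converges weakly in $H^1$, $\rho$ converges strongly in $L^2$, and $\sigma$ converges weakly in $L^2$. The limit is a minimizer. ∎

*Proof of Theorem 1.2.* Let $q\ge1$, let $(\rho,\sigma)$ be any minimizer, and put $\psi=\sqrt\rho$. Varying $\sigma$ and $\psi$ separately gives
$$
\sigma=\theta^{-1}(\beta\rho-\mu)_+,\qquad-\psi''+2\beta(\rho-\sigma)\psi=-\kappa\psi,\tag{4.2}
$$
with $\kappa,\mu\ge0$. Here $\kappa=0$ if $\int\rho<1$, and $\mu=0$ if $\int\sigma<q$. The function $\psi$ is positive and $C^2$, and one integration gives the second equation in (1.5).

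Suppose that $\kappa=0$. Then (1.5) shows that $\psi'/\psi\to0$ at infinity. Integrating $(\psi'/\psi)'=2\beta(\rho-\sigma)-(\psi'/\psi)^2$ gives $\int\sigma<\int\rho\le q$, so $\mu=0$. But then the right side of the second equation in (1.5) is negative. Hence $\kappa>0$ and $\int\rho=1$.

If $\mu=0$, then $\sigma=\gamma\rho$ and $\int\sigma=\gamma$. If $\mu>0$, then $q=\int\sigma<\gamma$. So $\mu>0$ holds exactly when $q<\gamma$, and every minimizer has $\int\sigma=\min\{q,\gamma\}$. This implies that $e$ is strictly decreasing on $[1,\gamma]$.

For $\mu=0$ the solution is $\rho=\frac g4\operatorname{sech}^2(gz/2)$ with $g=\beta(\gamma-1)$, and its energy is $-g^2/12$. Uniqueness for $q<\gamma$ is proved in the Appendix. ∎

We center $\rho_*$ at its maximum.

**PROPOSITION 4.2 (Almost minimizing families).** *Let $1\le q<\gamma$. Consider a sequence of finite families with*
$$
\sum_c\int\rho_c\le1,\qquad\sum_c\int\sigma_c\le q+o(1),\qquad\sum_c\mathcal E(\rho_c,\sigma_c)\to e(q).
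$$
*Then one can select an index $c$ and a translation in each family so that $\rho_c\to\rho_*$ in $L^1$ and uniformly, and $\sigma_c\to\sigma_*$ weakly in $L^2$.*

*Proof.* We use concentration-compactness [Li]. It suffices to prove the assertion along a subsequence of any given subsequence.

The bound (4.1) also holds for families, so the gradient terms and the $L^2$ norms are bounded. Since $e(q)<0$, the quantity $\max_c\|\rho_c\|_\infty$ stays away from zero. Select $c$ and the origin where this maximum is attained. We may assume that $\sqrt{\rho_c}\to\sqrt\rho\neq0$ weakly in $H^1$ and locally uniformly, and that $\sigma_c\to\sigma$ weakly in $L^2$.

Split $\sqrt{\rho_c}$ into an inner and an outer part by a quadratic partition of unity that varies on $r<|z|<2r$. Split $\sigma_c$ sharply at $|z|=r$. In the limit, this changes the energy by at most $Cr^{-2}+C\sup_{|z|>r}\rho$. Apply Lemma 4.1 to the outer part together with the other members of the family. Lower semicontinuity for the inner part, followed by $r\to\infty$, gives
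$$
e(q)\ge\mathcal E(\rho,\sigma)+e\Big(1-\int\rho,\ q-\int\sigma\Big).
$$

If the last term were negative, its minimizer together with $(\rho,\sigma)$ would contradict the strict inequality in Lemma 4.1. So $(\rho,\sigma)$ is a minimizer, and hence a translate of $(\rho_*,\sigma_*)$. Since $\int\rho=1$, the convergence of $\rho_c$ holds in $L^1$. It is uniform because the $\rho_c$ are equi-Hölder. ∎

## 5. Lower bound

Throughout this section $\mathcal H\le1$. By Lemma 2.3, $T$, the attraction and both repulsions are then bounded.

Take the dyadic grid in $\mathbb R^2$, shifted by a vector in $[0,1)^2$ that will be chosen below. For $0\le t\le\beta$, let $\mathcal P_t$ be the partition into those squares of the grid whose side lies in $[B^{-t},2B^{-t})$. These partitions are nested. Write $y\sim_ty'$ if $y$ and $y'$ lie in the same square of $\mathcal P_t$, and let $c_t(j)$ be the square containing $y_j$.

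Put $\ell_t=LB^{-t}$. If $y\sim_ty'$, then $\ell_t\ge L|y-y'|/3$. So (2.3) gives
$$
\frac1{|x-x'|}\ge(1-o(1))\,2L\int_0^\beta\mathbf 1\{y\sim_ty'\}\,\Delta_{\ell_t}(z-z')\,dt.\tag{5.1}
$$

Let $\varepsilon=\varepsilon_B\to0$ so slowly that $\ell_\varepsilon\to0$ and $\zeta/\ell_{\theta-\varepsilon}\to0$. For $\varepsilon\le s\le\theta-\varepsilon$ and $c\in\mathcal P_s$, define the smeared nuclear density
$$
\sigma_c=\frac\zeta{\ell_s}\sum_{j:\,y_j\in c}\mathbf 1_{[z_j,z_j+\ell_s]}.
$$
Put
$$
S(s)=\sum_{c\in\mathcal P_s}\int\sigma_c^2,\qquad I(t)=\sum_{c\in\mathcal P_t}\int\rho_c^2-2\zeta\sum_j\rho_{c_t(j)}(z_j),
$$
where $\rho_c$ is as in Section 2. By Lemma 2.1, $|I(t)|\le C$.

**LEMMA 5.1 (Resolution into scales).** *The shift of the grid can be chosen so that*
$$
\mathcal H\ge T+\int_0^\beta I(t)\,dt+\int_\varepsilon^{\theta-\varepsilon}S(s)\,ds-o(1).
$$

*Proof.* We treat the three interactions in turn.

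*Attraction.* For a uniformly random shift, $c_t(j)$ contains $D(y_j,B^{-t}/L)$ with probability at least $1-4/L$. Dividing the radius by $L$ shifts $t$ by $\ln L/L=o(1)$. By (2.1), the expectation of $2\int_0^\beta\rho_{c_t(j)}(z_j)\,dt$ is therefore at least $\varphi(X_j)/L-o(1)$. Choose a shift for which the sum over $j$ is at least its expectation.

*Repulsion of the electrons.* Let $g_t$ be the density of the difference of the $z$-coordinates of the first two electrons, restricted to the event that they lie over the same square of $\mathcal P_t$. By (5.1),
$$
V\ge(1-o(1))\int_\varepsilon^\beta dt\int g_t\,\Delta_{\ell_t}.
$$
The Schwarz inequality gives $\int((\sqrt{g_t})')^2\le T$, and $\int g_t\le1$. As in Lemma 2.1, the $g_t$ are equi-Hölder. We may thus replace $\ell_t$ by $\omega=N^{-1/2}$, with an error $o(1)$. This use of the kinetic energy to soften a contact interaction follows [LSY] and [BSY].

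Consider the random functions $f_c=(N\omega)^{-1}\sum\mathbf 1_{[z,z+\omega]}$, where the sum runs over the electrons $(y,z)$ with $y\in c$. Jensen's inequality and Lemma 2.1 give
$$
\Big(1-\frac1N\Big)\int g_t\Delta_\omega+\frac1{N\omega}=\Big\langle\sum_c\int f_c^2\Big\rangle\ge\sum_c\int\rho_c\,(\Delta_\omega*\rho_c)\ge\sum_c\int\rho_c^2-C\omega^{1/2}.
$$
Hence $V\ge\int_0^\beta\sum_{c\in\mathcal P_t}\int\rho_c^2\,dt-o(1)$.

*Repulsion of the nuclei.* We have
$$
S(s)=2\zeta^2\sum_{j<l}\mathbf 1\{y_j\sim_sy_l\}\Delta_{\ell_s}(z_j-z_l)+\frac{K\zeta^2}{\ell_s}.
$$
The last term is $o(1)$, uniformly for $s\le\theta-\varepsilon$. By (5.1), the nuclear repulsion is at least $\int_\varepsilon^{\theta-\varepsilon}S\,ds-o(1)$. In particular this integral is bounded. ∎

**PROPOSITION 5.2 (Lower bound).** $\liminf\mathcal H\ge e(q)$.

*Proof.* For $\varepsilon\le s\le\theta-\varepsilon$ and $s\le t\le\beta$, put
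$$
J(s,t)=T+\beta I(t)+\theta S(s).
$$
For each of the finitely many squares $c\in\mathcal P_s$ that contain a nucleus, let
$$
\tilde\rho_c(z)=\max\{\rho_{c'}(z):\ c'\in\mathcal P_t,\ c'\subset c\}.
$$
The mass of $\tilde\rho_c$, its gradient term and the integral of its square are bounded by the corresponding sums over $c'\subset c$. On the other hand, the $\tilde\rho_c$ are equi-Hölder and dominate each $\rho_{c'}$, so
$$
\zeta\sum_j\rho_{c_t(j)}(z_j)\le\sum_c\int\tilde\rho_c\sigma_c+C\ell_\varepsilon^{1/2}.
$$
Lemma 4.1 and the continuity of $e$ now give, uniformly in $s$ and $t$,
$$
J(s,t)\ge\sum_c\mathcal E(\tilde\rho_c,\sigma_c)-o(1)\ge e(q)-o(1).\tag{5.2}
$$

Draw $s$ uniformly from $(\varepsilon,\theta-\varepsilon)$. With probability $\theta/\beta$ put $t=s$, and otherwise draw $t$ uniformly from $(\theta,\beta)$. The law of $t$ is then within $O(\varepsilon)$ of the uniform law on $(0,\beta)$, in total variation. Lemma 5.1 becomes
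$$
\mathcal H\ge\mathbb E\,J(s,t)-o(1).\tag{5.3}
$$
Together with (5.2), this proves the proposition. ∎

Propositions 3.1 and 5.2 prove Theorem 1.1. The same argument identifies the states of nearly minimal energy. Define the logarithmic distance from the axis by
$$
\tau(y)=\min\big\{\beta,\ L^{-1}\ln_+(1/|y|)\big\}.
$$

**PROPOSITION 5.3 (A single chain).** *If $1\le q<\gamma$ and $\mathcal H\to e(q)$, then assertion (a) of Theorem 1.3 holds. Moreover, uniformly in $(y,z)$,*
$$
\varphi(y,z)/L=2\tau(y)\rho_*(z)+o(1).\tag{5.4}
$$

*Proof.* By (5.2) and (5.3), $J\to e(q)$ in probability. We can therefore choose $s$ and $t$, depending on $B$, with $t\to\beta$ and $J(s,t)\to e(q)$. Proposition 4.2 provides a square $c\in\mathcal P_s$ and an origin for $z$ such that $\tilde\rho_c\to\rho_*$ in $L^1$ and uniformly, and $\sigma_c\to\sigma_*$ weakly.

Since $\int\sigma_*=q=\lim K\zeta$, no nuclear mass is lost. Since also $\ell_s\to0$, the assertion about $\zeta\sum_j\delta_{z_j}$ follows.

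The nonnegative functions $\rho_c-\tilde\rho_c$ are equi-Hölder and their integrals tend to zero, so they tend to zero uniformly. On any fixed compact interval $\rho_*$ is bounded away from zero. Hence, for large $B$, the maximum defining $\tilde\rho_c(z)$ is attained by a unique square $c'$ at each point of the interval. By continuity this square does not depend on $z$; it is the maximizing square at $z=0$.

Thus $\rho_{c'}\to\rho_*$ locally uniformly. Since the total mass is one, the convergence also holds in $L^1$ and uniformly, and $\rho_{\mathbb R^2\setminus c'}\to0$ in both senses. Put $y=0$ at the center of $c'$. This proves (a).

For fixed $\delta>0$ and large $B$, the disc $D(y,B^{-t'})$ contains $c'$ if $0\le t'\le\tau(y)-\delta$. It is disjoint from $c'$ if $\tau(y)+\delta\le t'\le\beta-\delta$. Now (5.4) follows from (2.1). ∎

## 6. Crystallization

We assume (1.6) and $q<\gamma$, and we choose the origin as in Proposition 5.3. Since $E$ is an infimum over all nuclear positions, every configuration $X^0$ satisfies
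$$
L\,W(X)\le L\,W(X^0)+o(1),\tag{6.1}
$$
where both sides are computed with the same $\Psi$.

### 6.1 A comparison chain

Put
$$
\Phi(z)=L^{-1}\sup_y\tilde\varphi(y,z),\qquad\theta_B=L^{-1}\ln(1/\zeta).
$$
The functions $\Phi$ are equi-Hölder by Lemma 2.3, and $\Phi\to2\beta\rho_*$ uniformly by (5.4). Also $\theta_B\to\theta$. Since $\mu>0$, there are numbers $\mu_B\to\mu$ such that
$$
\eta=\theta_B^{-1}\big(\tfrac12\Phi-\mu_B\big)_+\tag{6.2}
$$
has integral $K\zeta$. The functions $\eta$ are equi-Hölder, are supported in a fixed interval, and converge uniformly to $\sigma_*$.

Let $z_j^0$, $M$ and $k$ be as in Section 3 for this $\eta$. Then $\zeta\sum_j\delta_{z_j^0}\to\sigma_*$ weakly. Define $X_j^0=(y_j^0,z_j^0)$, with $y_j^0$ chosen so that $\tilde\varphi(X_j^0)\ge L\Phi(z_j^0)-1/L$.

We compare the two configurations by means of the identity
$$
\nu(\nu-1)=(\nu-k)(\nu-k-1)+2k\nu-k(k+1).\tag{6.3}
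$$
For integers $\nu$ the first term on the right is nonnegative, and it vanishes exactly when $\nu\in\{k,k+1\}$. This is the convexity behind Hubbard's generalized Wigner lattices [Hu]. For classical charges confined to a curve, asymptotically equal spacing was proved in [MMRS], and the limiting density in an external field was found in [HSV]. In our problem the nuclei are not confined, and the field comes from an unknown many-body state.

The term of (6.3) that is linear in $\nu$ gives rise to the one-body potential
$$
P(z,r)=2\zeta\int_r^\infty\frac{d\ell}{\ell^3}\int_{z-\ell}^zk(u,\ell)\,du .
$$
Since $k=0$ for $\ell<c\zeta$, we have $P(z,r)=P(z,0)$ for $r\le c\zeta$.

**LEMMA 6.1 (The potential of the comparison chain).** *Uniformly in $z$ and $r$,*
$$
P(z,r)=2\eta(z)\ln_+\frac1{\max\{r,\zeta\}}+O(1).\tag{6.4}
$$
*Furthermore, $P(z,0)=2L\theta_B\,\eta(z)+h_B(z)$, where the $h_B$ are uniformly bounded and converge locally uniformly to a continuous function.*

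*Proof.* We have $\zeta\ell^{-2}\int_{z-\ell}^zM(u,\ell)\,du=(\Delta_\ell*\eta)(z)$. Substituting $\ell=\zeta v$ in the remaining part gives
$$
P(z,r)=2\int_{\max\{r,\zeta\}}^\infty(\Delta_\ell*\eta)(z)\frac{d\ell}\ell+2\int_{r/\zeta}^\infty\frac{dv}{v^2}\int_0^1\big[k-\mathbf 1_{\{v>1\}}M\big](z-s\zeta v,\zeta v)\,ds .
$$
The square bracket is bounded and vanishes for $v<c$. In the first integral,
$$
\big|(\Delta_\ell*\eta)(z)-\eta(z)\mathbf 1_{\{\ell<1\}}\big|\le C\min\{\ell^{1/2},\ell^{-1}\}.
$$
These facts give (6.4) and the boundedness of $h_B$.

Now let $z_B\to z$. Then $M(z_B-s\zeta v,\zeta v)\to v\sigma_*(z)$, and $k\to\lfloor v\sigma_*(z)\rfloor$ for almost every $v$. By dominated convergence, $h_B(z_B)$ has a limit that depends only on $z$. This implies that the limit function is continuous and that the convergence is locally uniform. ∎

By (6.2),
$$
P(z,0)-L\Phi(z)\ge-2L\mu_B+h_B(z),\tag{6.5}
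$$
with equality on the support of $\eta$, which contains all the $z_j^0$.

Let $c_0=\zeta^2\iint k(k+1)\ell^{-3}du\,d\ell$, which is finite. For the points $z_j^0$ the first term on the right of (6.3) vanishes. Using $|X_j^0-X_l^0|\ge|z_j^0-z_l^0|$, (2.4) and $\varphi\ge\tilde\varphi$, we obtain
$$
L\,W(X^0)\le-c_0-2L\mu_BK\zeta+\zeta\sum_jh_B(z_j^0)+o(1).\tag{6.6}
$$

### 6.2 Lower bound for the actual configuration

Fix $t\in(\theta,\beta)$. Call a nucleus *inner* if $|y_j|\le B^{-t}$ and *outer* otherwise. Let $K_{\rm out}$ be the number of outer nuclei. From now on put
$$
\nu(u,\ell)=\#\{j:\ z_j\in(u,u+\ell],\ L|y_j|<\ell\},
$$
$$
\mathcal D=\zeta^2\int_0^\infty\!\!\int_{\mathbb R}(\nu-k)(\nu-k-1)\,\frac{du\,d\ell}{\ell^3}\ \ge0 .
$$

**PROPOSITION 6.2 (Vanishing defect).** *We have $\mathcal D\to0$ and $K_{\rm out}=o(K/L)$.*

*Proof.* Two nuclei counted by $\nu(u,\ell)$ satisfy $\ell>L|y_j-y_l|/2$, so (2.3) applies to them. We have $\zeta^2\sum_{j<l}|X_j-X_l|^{-1}=O(L)$, and therefore the factor $1+O(L^{-2})$ in (2.3) costs only $o(1)$. With (6.3) and Lemma 2.3 we find
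$$
L\,W(X)\ge\mathcal D-c_0+\zeta\sum_jU_j-o(1),\qquad U_j=P(z_j,L|y_j|)-\tilde\varphi(X_j).\tag{6.7}
$$

For an inner nucleus $L|y_j|\le c\zeta$ when $B$ is large. Hence (6.5) gives $U_j\ge-2L\mu_B+h_B(z_j)$.

For an outer nucleus $\tau_j=\tau(y_j)<t$. By (6.4) and (5.4), uniformly in $j$,
$$
\frac{U_j}{2L}+\mu_B=f(\tau_j)+o(1),\qquad f(\tau)=\mu+\min\{\tau,\theta\}\,\sigma_*(z_j)-\tau\rho_*(z_j).
$$
The function $f$ is concave on $[0,\beta]$. This concavity in the logarithm of the radius plays the role of the superharmonicity in the transverse variables used in [LSY] and [BSY]. We have $f(0)=\mu$, and $f(\beta)\ge0$ by (1.5). Thus $f(\tau_j)\ge\mu(1-t/\beta)$. For large $B$ it follows that
$$
U_j\ge-2L\mu_B+h_B(z_j)+L\mu(1-t/\beta).
$$

Insert these bounds in (6.7), and compare with (6.6) by means of (6.1). The result is
$$
\mathcal D+\mu(1-t/\beta)L\zeta K_{\rm out}\le\zeta\sum_j\big[h_B(z_j^0)-h_B(z_j)\big]+o(1).
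$$
Both empirical measures converge weakly to $\sigma_*$. By Lemma 6.1 the right side tends to zero. ∎

*Proof of Theorem 1.3.* Parts (a) and (b) follow from Propositions 5.3 and 6.2. For (c), number the inner nuclei by increasing $z_j$, and put
$$
d_j=z_{j+1}-z_j,\qquad a_j=\zeta/\sigma_*(z_j).
$$

By (a), the limiting upper fraction of nuclei with $\sigma_*(z_j)\le\delta'$ tends to zero as $\delta'\to0$. So we fix $\delta'>0$ and $0<\delta<1$, and we consider only indices with $\sigma_*(z_j)>\delta'$. Constants may now depend on $\delta$ and $\delta'$.

For these indices $c\zeta\le a_j\le C\zeta$. If $|u-z_j|\le a_j$ and $\ell\le2a_j$, then $M(u,\ell)=\ell/a_j+o(1)$, uniformly. At lengths $\ell\ge c\zeta$, every inner nucleus in $(u,u+\ell]$ is counted by $\nu$. We measure sets of pairs $(u,\ell)$ by $\zeta^2\ell^{-3}du\,d\ell$.

*Short bonds.* If $d_j<(1-\delta)a_j$, let $A_j$ be the set
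$$
z_j-\tfrac\delta4a_j<u<z_j,\qquad(1-\tfrac\delta2)a_j<\ell<(1-\tfrac\delta4)a_j .
$$
Its measure is at least $c\zeta$. On $A_j$ we have $k=0$, and the interval contains both $z_j$ and $z_{j+1}$. If $(u,\ell)$ belongs to $m\ge1$ of the sets $A_j$, then $\nu\ge m+1$, and the integrand $\nu(\nu-1)$ of $\mathcal D$ is at least $m$. So the number of short bonds is at most $C\mathcal D/\zeta=o(K)$.

*Long bonds.* If $d_j>(1+\delta)a_j$, let $A_j$ be the set
$$
z_j<u<z_j+\tfrac\delta4a_j,\qquad(1+\tfrac\delta4)a_j<\ell<(1+\tfrac\delta2)a_j .
$$
These sets are disjoint, and each has measure at least $c\zeta$. On $A_j$ we have $k=1$, and the interval contains no inner nucleus. Unless it contains an outer one, $\nu=0$ and the integrand of $\mathcal D$ equals $2$.

The pairs with $c\zeta\le\ell\le C\zeta$ whose interval contains a given $z$-coordinate have measure at most $C\zeta$. So the number of long bonds is at most $C(\mathcal D/\zeta+K_{\rm out})=o(K)$. ∎

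## 7. Conclusions

For every exponent $0<\theta<1/5$, the many-body Schrödinger Hamiltonian produces a single straight chain that is locally a crystal. Its energy and its slowly varying lattice constant are determined by the functional (1.4). Adding nuclei lowers the leading energy until their total charge reaches $\gamma N$, and $\gamma$ decreases to one as $\theta$ approaches the saturation exponent $1/5$.

The order established here is local: it concerns all but $o(K)$ bonds, in a limit where $B$ grows with $K$. We have not treated the endpoints $\theta=0$ and $\theta=1/5$, or the thermodynamic limit at fixed $B$. At saturation the bond length becomes comparable to the radius of the electron cloud, and the separation of scales used in Sections 5 and 6 is lost.

## Appendix

We complete the proof of Theorem 1.2.

**PROPOSITION (Uniqueness).** *For $1\le q<\gamma$, the positive solution of (4.2) that decays at infinity and has $\kappa,\mu>0$, $\int\rho=1$ and $\int\sigma=q$ is unique up to translation.*

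*Proof.* Put the maximum $\rho_0$ of $\rho$ at $z=0$. The right side of the second equation in (1.5) vanishes there. With $a=\mu/(\beta\rho_0)$ this gives
$$
\kappa=\beta\rho_0\big[\gamma(1-a)^2-1\big],\qquad0<a<1-\gamma^{-1/2}.
$$
So $\rho_0$ and $a$ determine the solution. In terms of $x=\rho/\rho_0$, equation (1.5) reads $x'^2=4\beta\rho_0\,x^2G_a(x)$, where
$$
G_a(x)=\begin{cases}\gamma(1-a)^2-1+x,&0<x\le a,\\[2pt] (1-x)(\gamma-1-\gamma a^2/x),&a\le x<1.\end{cases}
$$
This function is positive, so $\rho$ is even and strictly decreasing for $z>0$. With $w_a=G_a^{-1/2}$ we obtain
$$
\int\rho=\sqrt{\rho_0/\beta}\int_0^1w_a\,dx,\qquad\frac{\int\sigma}{\int\rho}=\gamma\,\frac{\int_0^1(1-a/x)_+\,w_a\,dx}{\int_0^1w_a\,dx}.
$$
It suffices to show that the last ratio is strictly decreasing in $a$. Then $q$ determines $a$, and the normalization determines $\rho_0$.

Differentiation gives
$$
\partial_a\ln w_a(x)=\begin{cases}\dfrac{\gamma(1-a)}{\gamma(1-a)^2-1+x},&x<a,\\[10pt] \dfrac{\gamma a}{(\gamma-1)x-\gamma a^2},&x>a.\end{cases}
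$$
This is continuous and decreasing in $x$. Hence $w_{a'}/w_a$ is decreasing in $x$ whenever $a'>a$. Replacing the weight $w_a$ by $w_{a'}$ therefore cannot increase the mean of the increasing function $(1-a/x)_+$. Replacing this function by $(1-a'/x)_+$ then lowers the mean strictly. ∎
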